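\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\angleb}[1]{\langle #1 \rangle}
\newcommand{\Cut}{\mathcal{Q}}

\begin{document}

\title[Knots containing Montesinos tangles]
{The Neuwirth conjecture for knots\\ containing Montesinos tangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Neuwirth conjecture, spanning surfaces, Montesinos tangles, edgepaths}
\subjclass[2020]{Primary 57K10; Secondary 57K30}

\begin{abstract}
We prove the Neuwirth conjecture for every knot containing a Montesinos tangle with three denominators greater than two, and for every knot containing one of a family of Montesinos tangles of length two. Nothing is assumed about the rest of the knot.
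\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a compact surface in $S^3$, possibly non-orientable, bounded by a link $L$. Take a regular neighborhood $N(F)$ with $L\subset\partial N(F)$, and let $X(F)$ be the closure of its complement. We call $F$ \textit{essential} if $\partial X(F)-L$ is incompressible in $X(F)$, and no properly embedded disk in $X(F)$ meets $L$ transversely in exactly one point. This is the algebraic notion, also called $\pi_1$-essential.

Neuwirth \cite{N} conjectured in 1963 that every non-trivial knot $K$ lies on a closed surface $\Sigma\subset S^3$ whose intersection with the knot exterior is connected, incompressible and not boundary-parallel. If $K$ bounds a non-orientable essential surface $F$, then $\Sigma=\partial N(F)$ is such a surface. The conjecture is known for several classes of knots, among them the Montesinos knots \cite{OR}. In this paper we show that it follows from a condition on a single ball, whatever the knot does outside that ball.

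We write $T(r_1,\dots,r_n)$ for the \textit{Montesinos tangle} formed by placing non-integral rational tangles $r_1,\dots,r_n$ in a horizontal row. A knot \textit{contains} this tangle if some ball meets the knot in a tangle homeomorphic to it. Integral twists can be moved out of the ball, so throughout we let $r_i=p_i/q_i$ be irreducible with $0<p_i<q_i$.

\subsection{Tangles of length at least three}

\begin{theorem}\label{Thm:Three}
Suppose that a knot $K$ contains $T(r_1,\dots,r_n)$, and that $q_i\ge3$ for at least three indices $i$. Then $K$ bounds a non-orientable essential surface. In particular, the Neuwirth conjecture holds for $K$.
\end{theorem}

Two even denominators would produce a closed component inside the ball. Thus at most one $q_i$ is even, and we obtain the following.

\begin{corollary}
The Neuwirth conjecture holds for every knot containing a Montesinos tangle of length at least four.
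\end{corollary}

\subsection{Tangles of length two}

\begin{theorem}\label{Thm:Two}
Suppose that a knot $K$ contains $T(r_1,r_2)$, where $q_1$, $q_2$ and $p_1+p_2$ are all odd. Then $K$ bounds a non-orientable essential surface. In particular, the Neuwirth conjecture holds for $K$.
\end{theorem}

\begin{corollary}
The Neuwirth conjecture holds for every knot containing a pretzel tangle $(m,-m')$ with $m,m'\ge3$ odd, for instance the six-crossing tangle $(3,-3)$.
\end{corollary}

The arithmetic hypotheses cannot simply be dropped. The $(3,4)$-torus knot contains $T(1/2,1/3,1/3)$, hence also $T(1/3,1/3)$, and it bounds no non-orientable essential surface. The trivial knot contains $T(1/3,3/5)$. We do not settle the conjecture for all knots, nor for all arborescent knots.

We work with the edgepath systems of Hatcher and Oertel \cite{HO}, also used by Ichihara and Mizushima \cite{IM}. A surface is cut into one piece for each tangle. One integer, the sum of the integral vertices of the edgepaths, governs how the pieces close up. We use this description when one of the tangles is arbitrary. There an oriented surface of maximal Euler characteristic takes the place of a minimal edgepath. It either supplies one integer to the sum or prevents the pieces from closing up into a band, and in both cases the rational tangles can be adjusted to it.

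Section 2 recalls the surfaces attached to edgepaths. Section 3 introduces the surface in the arbitrary tangle and a counting lemma. Section 4 gives three criteria for a surface to be essential, and Section 5 proves the theorems. Earlier results and remaining problems are discussed in Section 6.

\section{Surfaces from edgepaths}

\subsection*{Plumbing}

Let $F$ be a plumbing of $F_1$ and $F_2$ along a square $Q$. Thus $Q$ lies in a sphere separating $F_1$ from $F_2$, and its sides lie alternately in $\partial F_1$ and $\partial F_2$. Let $Q^*$ be the complementary square in that sphere. Replacing $Q$ by $Q^*$ gives the \textit{dual} plumbing \cite{Ko}. It has the same boundary and the same summands, but each summand is attached to the other from the opposite side.

The disk $Q^*$ cuts $X(F)$ into $X(F_1)$ and $X(F_2)$. In $\partial X(F_i)$ it appears as one of the two copies of $Q$, namely the copy on the side where the other summand is attached. The two sides of $Q^*$ lying in $\partial F_i$ are its \textit{long sides} for $F_i$, and the other two are its \textit{ends}. The long sides for $F_1$ are the ends for $F_2$. The link $\partial F$ meets $\partial X(F_i)$ in $\partial F_i$ minus the long sides.

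A \textit{band of weight $w$} is an unknotted annulus or M\"obius band with $w$ half twists. It is essential if $|w|\ge2$. We use the following theorem, whose orientable case goes back to Gabai \cite{G}.

\begin{theorem}[Ozawa \cite{O}]\label{Thm:Ozawa}
A plumbing, or a boundary connected sum, of two essential surfaces is essential.
\end{theorem}

\begin{remark}\label{Rem:Once}
Let $F$ be connected with first Betti number at least two. If a disk in $X(F)$ meets $L$ once, then two parallel copies of it, banded together along $L$, form a compressing disk for $\partial X(F)-L$. So $F$ is essential as soon as $\partial X(F)-L$ is incompressible.
\end{remark}

\subsection*{Rational tangles}

An \textit{expansion} of a rational number $r\in(0,1)$ is an expression
\[
r=z+\cfrac{1}{b_1-\cfrac{1}{b_2-\cdots-\cfrac{1}{b_k}}}\,,
\qquad z\in\{0,1\},\quad b_l\in\mathbb{Z},\quad |b_l|\ge2 .
\]
It records a minimal edgepath from $\angleb{r}$ to $\angleb{\infty}$ whose last edge starts at $\angleb{z}$. The associated surface \cite{HT,HO} is bounded by the tangle $r$ and the left and right vertical arcs on the boundary sphere. It consists of a horizontal strip with $z$ half twists, to which a linear chain of bands of weights $\pm b_1,\dots,\pm b_k$ is plumbed. The signs of these weights will not matter.

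\begin{lemma}\label{Lem:Expansion}
Let $r=p/q\in(0,1)$ be irreducible.
\begin{enumerate}
\item For each $z\in\{0,1\}$, there is an expansion of $r$ with this $z$.
\item If $q\ge3$, there is an expansion in which $z$ is the integer nearest to $r$, $|b_1|\ge3$, and $b_1$ is odd unless $b_1=\pm q$ is even.
\item If $q$ is odd, there is an expansion with $z\equiv p\pmod 2$ and all $b_l$ even.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $x=1/(r-z)$, so that $|x|>1$. If $x$ is an integer, take $b_1=x$. Otherwise take an integer $b_1$ with $|b_1-x|<1$ and $|b_1|\ge2$, and repeat with $1/(b_1-x)$. The denominators decrease, which proves (1).

In (2) we have $|x|>2$. If $x$ is an integer, it is $\pm q$. Otherwise one of the two integers next to $x$ is odd and has absolute value at least $3$.

In (3), the numerator and denominator of $x$ have opposite parities. So $x$ is not an odd integer, and we may take $b_1$ even. The parities remain opposite at each later step.
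\end{proof}

We call an expansion as in (2) \textit{standard}.

\section{Preparation}

From now on $K$ contains $T=T(r_1,\dots,r_n)$. Let $S$ be the sphere bounding $T$, let $W$ be the ball on the other side of $S$, and put $t=K\cap W$. Let $a,b\subset S$ be the left and right vertical arcs, each joining two points of $K\cap S$.

\subsection*{The inner surface}

Choose an expansion $(z_i;b_{i,1},b_{i,2},\dots)$ of each $r_i$. The associated surfaces join up to form a strip $R$ from $a$ to $b$ with
\[
z=z_1+\dots+z_n
\]
half twists, carrying $n$ chains of bands. We denote the first band of the $i$-th chain by $B_i$. By passing to dual plumbings, starting at $R$ and moving outward, we may attach each band to its predecessor from whichever side we like.

\subsection*{The outer surface}

Orient the link $t\cup a\cup b$. Consider oriented surfaces $G\subset W$ without closed components such that $\partial G=t\cup a\cup b$ as oriented links and $G\cap S=a\cup b$. Seifert's algorithm provides one. Fix one with $\chi(G)$ maximal. The union $F$ of $G$ and the inner surface is a connected surface bounded by $K$.

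We say that $G$ \textit{has a last edge} if there is a disk $\Delta\subset W$ whose boundary is the union of the arcs $\Delta\cap S$ and $\Delta\cap G$, both running from the interior of $a$ to the interior of $b$. In that case $G$ is connected. Pushing $G$ across $\Delta$, we may write $G=G'\cup Q$, where $Q\subset S$ is a square with sides $a,a',b,b'$ and $G'\cap S=a'\cup b'$. Then $B_0=R\cup Q$ is a band of weight
\begin{equation}\label{Eq:Weight}
w=z_1+\dots+z_n-j ,
\end{equation}
where the integer $j$ does not depend on the expansions. The surface $F$ is now a plumbing of $G$, $B_0$ and the chains. We regard this plumbing as a tree rooted at $G$, and speak of parents and children accordingly.

\begin{lemma}\label{Lem:Outer}
The surface $G$ is incompressible in $W$. If $G$ has a last edge, then no disk in $W$ with interior disjoint from $G'\cup S$ is bounded by an arc in $G'$ together with an arc from $a'$ to $b'$ in $Q$ or in $Q^*$.
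\end{lemma}

\begin{proof}
Compressing $G$ and discarding any closed component would increase $\chi$. The surface $G'\cup Q^*$ has the same oriented boundary and Euler characteristic as $G$, so it is incompressible too. A disk as in the statement would compress one of these two surfaces along a non-separating curve.
\end{proof}

\subsection*{Tight disks}

Let $X$ be the exterior of a surface bounded by a link $L$. Let $\Cut\subset X$ be a disjoint union of properly embedded disks and incompressible annuli, each of whose boundary circles meets $L$ transversely in a non-empty set. The components of $\partial\Cut-L$ are called \textit{doors}, and those of $\partial X-(L\cup\partial\Cut)$ are called \textit{faces}.

A compressing disk $D$ for $\partial X-L$, transverse to $\Cut$, is \textit{tight} if $D\cap\Cut$ consists of arcs and the following hold.
\begin{itemize}
\item[(T1)] No arc of $D\cap\Cut$ cuts off from $\Cut$ a disk disjoint from $L$.
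\item[(T2)] No arc of $\partial D-\Cut$ is parallel in its face to a subarc of a door.
\end{itemize}
Suppose that each arc of $D\cap\Cut$ is given two non-negative integer \textit{costs} with sum $2$, one charged to each of the adjacent subdisks of $D$. The cost of a subdisk is the sum of the costs charged to it.

\begin{lemma}\label{Lem:Count}
If $\partial X-L$ is compressible in $X$, then it has a tight compressing disk $D$. For any assignment of costs, some subdisk of $D$ has cost at most $1$.
\end{lemma}

\begin{proof}
Choose $D$ to minimize first $|\partial D\cap\partial\Cut|$ and then $|D\cap\Cut|$. Circles of intersection can be removed, since $\Cut$ is incompressible. If (T1) fails, surgery along an outermost such arc gives two simpler disks, one of which is a compressing disk. If (T2) fails, an isotopy reduces $|\partial D\cap\partial\Cut|$. Finally, $k$ arcs cut $D$ into $k+1$ subdisks of total cost $2k$.
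\end{proof}

\section{Three criteria for essential surfaces}

In each proof below we first discard some outer portions of the chains, and treat the remaining surface $F^0$, with boundary $L$. The discarded bands are essential, so Theorem \ref{Thm:Ozawa} allows us to plumb them back.

By (T1), an arc of a tight disk in a square $Q^*$ joins two different sides. Seen from one of the two summands, it is \textit{longitudinal} if it joins the ends, \textit{transverse} if it joins the long sides, and a \textit{corner} otherwise. Longitudinal arcs for the parent are transverse for the child, and conversely. We always assign costs to these arcs as follows.
\begin{equation}\label{Eq:Costs}
\begin{array}{l|ccc}
\text{type for the parent} & \text{longitudinal} & \text{corner} & \text{transverse}\\ \hline
\text{cost to the parent} & 1 & 1 & 2\\
\text{cost to the child} & 1 & 1 & 0
\end{array}
\end{equation}

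\subsection{Plumbings of bands}

A band $B$ of weight $w$ in $F^0$ is \textit{good} if one of the following holds.
\begin{itemize}
\item[(a)] $|w|\ge3$.
\item[(b)] $|w|=2$, and $B$ has a child in $F^0$.
\item[(c)] $|w|=1$, and $B$ has at least three children in $F^0$.
\end{itemize}
Put $\widetilde B=\partial X(B)-\partial B$, a double cover of the interior of $B$. For good bands we choose the sides of attachment as follows.

In case (b), $\widetilde B$ consists of two annuli, and we put the square of a child on the annulus that does not contain the square of the parent.

In case (c), $\widetilde B$ is one annulus. Parametrize its core by $\mathbb{R}/2\mathbb{Z}$ and that of $B$ by $\mathbb{R}/\mathbb{Z}$. If three children are attached at $0\le\theta_1<\theta_2<\theta_3<1$, we put their squares at $\theta_1$, $\theta_2+1$ and $\theta_3$. Then every open interval of length $1$ in $\mathbb{R}/2\mathbb{Z}$ contains the position of one of them.

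\begin{lemma}\label{Lem:Band}
Every subdisk $D'$ of a tight disk $D$ lying in the exterior $X(B)$ of a good band has cost at least $2$.
\end{lemma}

\begin{proof}
Suppose not. By (\ref{Eq:Costs}), at most one arc of $D'$ fails to be longitudinal for $B$.

If all arcs are longitudinal, then $\partial D'\subset\widetilde B$. This curve is essential in $\widetilde B$. Indeed, if it bounded a disk there, then either $\partial D$ would be trivial, or an outermost arc of the ends of the squares in that disk would contradict (T1) or (T2). So $\partial D'$ is parallel to a component of $\partial B$. Such a curve bounds a disk in the solid torus $X(B)$ only if $w=0$, a contradiction.

Hence exactly one arc is a corner or is transverse. Orient $\partial B$ parallel to the core of $B$. Then $\partial D'$ has algebraic intersection number $\pm1$ or $\pm2$ with $\partial B$, respectively. So $\partial D'$ is a meridian of $X(B)$. It therefore runs once along $B$, and $|w|=1$ or $2$, respectively.

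If $|w|=2$, the transverse arc lies in the square of the parent, since otherwise it would cost $2$. The rest of $\partial D'$ goes once around the other annulus of $\widetilde B$, and so passes through the square of a child.

If $|w|=1$, let $\theta$ be the position of the square containing the corner. The rest of $\partial D'$ runs in $\widetilde B$ from $\theta$ to $\theta\pm1$, and again passes through the square of a child.

In both cases the cost is at least $1+1$.
\end{proof}

\begin{proposition}\label{Prop:Plumb}
Suppose that $G$ has a last edge. Let $F^0$ consist of $G$, $B_0$ and an initial segment, possibly empty, of each chain. If every band of $F^0$ is good, then $F$ is essential for a suitable choice of sides.
\end{proposition}

\begin{proof}
Let $\Cut\subset X(F^0)$ be the union of the squares $Q^*$ of all the plumbings, and suppose that a tight disk $D$ exists. By Lemmas \ref{Lem:Count} and \ref{Lem:Band}, some subdisk $D'\subset X(G)$ has cost at most $1$. As $G$ is the root, $D'$ has at most one arc, which is a corner or is longitudinal for $G$.

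Since $G$ is oriented, $\partial G$ separates $\partial X(G)$ into two copies of $G$. This excludes a corner. With one longitudinal arc, $\partial D'$ lies in the copy that contains $Q^*$, and so consists of an arc in $Q^*$ and an arc on $G'$. This contradicts Lemma \ref{Lem:Outer}. With no arc, $D'=D$, and $\partial D$ bounds a disk in a copy of $G$ by the same lemma. That disk misses $Q^*$, because $Q^*$ reaches $\partial G$. So $\partial D$ is trivial in $\partial X(F^0)-L$, again a contradiction.

Thus $\partial X(F^0)-L$ is incompressible, and Remark \ref{Rem:Once} applies unless $F^0$ has first Betti number one. In that case $G$ is a disk and $F^0$ is a band with $|w|\ge3$, which is essential.
\end{proof}

\subsection{Outer surfaces without a last edge}

\begin{proposition}\label{Prop:NoEdge}
Suppose that $G$ has no last edge, and that $|b_{i,1}|\ge3$ for two indices $i$. Then $F$ is essential for a suitable choice of sides.
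\end{proposition}

\begin{proof}
Let $F^0$ consist of $G$, $R$ and the two corresponding bands $B_i$, attached from opposite sides of $R$. The sphere $S$ meets $X=X(F^0)$ in an annulus $A$. It has four doors, one for each side of $a$ and of $b$. Its core is homotopically non-trivial in the part of $X$ inside $S$.

If $A$ is compressible on the outside, then a disk splits $W$ into two balls, each containing one component of $G$. By maximality these components are Seifert surfaces of minimal genus. So $F$ is a boundary connected sum of such surfaces and the chains, and Theorem \ref{Thm:Ozawa} applies.

Otherwise let $\Cut$ consist of $A$ and the two squares, and suppose that a tight disk exists. Call an arc in $A$ \textit{returning} if its endpoints lie on the same door. A returning arc costs $2$ on the outside and $0$ on the inside. Any other arc in $A$ costs $1$ on each side. For the squares we use (\ref{Eq:Costs}), with $R$ as the parent.

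Let $D'$ be a subdisk of cost at most $1$. By Lemma \ref{Lem:Band}, it does not lie in any $X(B_i)$.

Suppose that $D'\subset W$. Since $G$ is incompressible, $D'$ has exactly one arc, and this arc is not returning. It cannot join the two sides of $a$, or of $b$, because $G$ is two-sided. So it joins $a$ to $b$, and gives $G$ a last edge. This is a contradiction.

Thus $D'$ lies in the piece surrounding $R$. The faces of this piece are the rectangles into which the two sides of $R$ are cut by the squares. Each side carries a square, so the four doors of $A$ belong to four different faces. Hence the two endpoints of any arc of cost $1$ are adjacent to different faces, while those of a returning arc are adjacent to the same face. As $\partial D'$ is a closed curve, it follows that all its arcs in $\Cut$ are returning. Then each arc of $\partial D'$ in a face joins a door to itself, contrary to (T2). If there are no arcs at all, then $\partial D$ is trivial. Remark \ref{Rem:Once} completes the proof.
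\end{proof}

\subsection{Central bands of weight zero}

Suppose that $G$ has a last edge, $n=3$ and $w=0$. Attach $G$ and the three chains from the same side of $B_0$. Write $S^3$ as $S^2\times[-1,1]$ with two balls added, so that $B_0=E\times[-1,1]$ for the equator $E$. The four summands then lie in balls $D_i\times[-1,1]$, where $D_0,\dots,D_3$ are disjoint disks in the northern hemisphere, each meeting $E$ in an arc. They are numbered cyclically, with $G$ over $D_0$.

Remove $B_0$ from $F$, including its four plumbing squares, and add the southern hemispheres at the levels $\pm1$. The resulting surface $F^h$ is bounded by $K$. It corresponds to a surface of type II in \cite{HO,IM}. What remains of $B_i$ is a twisted strip joining the two hemispheres, which we call a \textit{column}.

\begin{proposition}\label{Prop:Zero}
If $|b_{i,1}|\ge3$ for $i=1,2,3$, then $F^h$ is essential.
\end{proposition}

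\begin{proof}
Let $F^0\subset F^h$ consist of $G'$, the hemispheres and the columns. Let $P$ be $S^2$ minus small open neighborhoods of the $D_i$, with boundary circles $\partial_iP$. Then $X=X(F^0)$ is obtained from $P\times[-1,1]$ by attaching $X(G)$ and the $X(B_i)$ along the annuli $A_i=\partial_iP\times[-1,1]$. Each $A_i$ consists of both copies of a plumbing square. Let $Y$ be $X$ with $X(G)$ removed. For $i\ge1$ the annulus $A_i$ is longitudinal in the solid torus $X(B_i)$, so $Y$ deformation retracts to $P$.

The set $E\cap P$ consists of four arcs $s_0,\dots,s_3$, where $s_i$ and $s_{i+1}$ end on $\partial_iP$, with indices modulo $4$. They cut $P$ into two polygons, and $L$ contains the arcs $s_i\times\{\pm1\}$. A path in $P$ spells a word in the letters $s_i$. A loop is null-homotopic exactly when its word becomes empty after repeatedly cancelling equal adjacent letters.

An arc in $A_i$ has a reduced word, which alternates between $s_i$ and $s_{i+1}$. We call the number of its letters the \textit{length} of the arc. For $i\ge1$, an arc running along a column from one level to the other is homotopic in $X(B_i)$ to an arc in $A_i$ of length $|b_{i,1}|$. This is because a meridian of $X(B_i)$ meets $\partial B_i$ that many times, and $\partial B_i\cap A_i$ consists of the vertical segments over the ends of $s_i$ and $s_{i+1}$.

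Assume first that $A_0$ is incompressible. Put $\Cut=A_0$, and suppose that a tight disk $D$ exists. An arc of length at least $2$ costs $2$ in $X(G)$ and $0$ in $Y$. Any other arc costs $1$ on each side. Let $D'$ be a subdisk of cost at most $1$.

Suppose that $D'\subset X(G)$. As before, it has exactly one arc, of length $0$ or $1$. Length $1$ is impossible because $\partial G$ separates $\partial X(G)$. An arc of length $0$ with both endpoints at the same level contradicts (T1). An arc of length $0$ between the two levels can be isotoped into $Q$ or $Q^*$, contrary to Lemma \ref{Lem:Outer}.

So $D'\subset Y$. After an isotopy, $\partial D'$ consists of arcs in the polygons, alternating with \textit{segments} that lie in $A_0$ or run the whole way along a column. By (T2) and a further isotopy, we may assume that consecutive segments belong to different indices $i$. There is at least one segment, since $\partial D$ is non-trivial, and hence there is one along a column. At most one segment has length less than $2$, and such a segment lies in $A_0$.

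Write the word of $\partial D'$ as $\omega_0\omega_1\cdots\omega_m$. Here $\omega_0$ is the word of this exceptional segment, or is empty if there is none. The words $\omega_1,\dots,\omega_m$ belong to the other segments, and $\omega_1$ comes from a column. Since $\partial D'$ is null-homotopic, $\omega_1\cdots\omega_m$ must reduce to a word in $s_0$ and $s_1$.

Two consecutive words have at most one letter in common, so at most one pair of letters cancels at each junction. A word can disappear only if it has length $2$ and comes from $A_0$. In that case its neighbors come from the columns $1$ and $3$. The letters exposed are then $s_2$ and $s_3$, and the cancellation stops. Consequently the first two letters of $\omega_1$ survive. They are $s_i$ and $s_{i+1}$ for some $i\ne0$, which is a contradiction. By Remark \ref{Rem:Once}, $F^0$ is essential.

Finally, assume that $A_0$ is compressible. Its core is non-trivial in $Y$, so it compresses in $X(G)$. Then $G'$ consists of two Seifert surfaces of minimal genus, and $F^0$ is their boundary connected sum with the pretzel surface formed by the three columns and two disks. For the pretzel surface we repeat the word argument with three boundary circles and no $A_0$. Every word now has length at least $3$, so none disappears. Hence the pretzel surface is essential, and Theorem \ref{Thm:Ozawa} applies.
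\end{proof}

\section{Proofs of the theorems}

\begin{proof}[Proof of Theorem \ref{Thm:Three}]
Orient $t\cup a\cup b$ arbitrarily and choose $G$. Take a standard expansion of each $r_i$ with $q_i\ge3$, and any expansion of the others. At most one $q_i$ is even. So at most one of the standard expansions has $b_{i,1}$ even, and the others give M\"obius bands $B_i$. Any surface containing one of these is non-orientable.

\medskip
\noindent(1) \textit{$G$ has no last edge.} Then Proposition \ref{Prop:NoEdge} applies.

\medskip
\noindent(2) \textit{$G$ has a last edge and $w\ne0$.} Let $F^0$ consist of $G$, $B_0$ and three bands $B_i$ from standard expansions. All its bands are good, and Proposition \ref{Prop:Plumb} applies.

\medskip
\noindent(3) \textit{$G$ has a last edge and $w=0$.} If some $r_i$ equals $1/2$, replace $z_i$ by $1-z_i$, using Lemma \ref{Lem:Expansion}(1). By (\ref{Eq:Weight}) this gives $w=\pm1$, and we are in case (2).

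Otherwise all the expansions are standard. As $n\ge3$, two of the $z_i$ are equal. If some third index $k$ has $b_{k,1}$ odd, change these two $z_i$, so that $w=\pm2$. Then Proposition \ref{Prop:Plumb} applies to $F^0=G\cup B_0\cup B_k$, and $F$ contains the M\"obius band $B_k$.

If there is no such $k$, then $n=3$ and exactly one $b_{i,1}$ is even. We keep the standard expansions and use $F^h$, which is essential by Proposition \ref{Prop:Zero}. An even column, an odd column and the two hemispheres together contain a M\"obius band, so $F^h$ is non-orientable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Two}]
We first orient $t\cup a\cup b$ so that the orientation of $t$ is not induced by either orientation of $K$. If $t\cup a\cup b$ has two components, we achieve this by reversing one of them if necessary.

If it has one component, then each strand of $t$ joins an endpoint of $a$ to an endpoint of $b$. So does each strand of $T$, because $q_1$ and $q_2$ are odd. Hence $K$ crosses $S$ in the same direction at both endpoints of $a$, and no orientation of $t\cup a\cup b$ agrees on $t$ with one of $K$.

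Choose $G$ for this orientation. If $G$ has no last edge, take standard expansions. Then $B_1$ and $B_2$ are M\"obius bands, and Proposition \ref{Prop:NoEdge} applies.

Suppose that $G$ has a last edge. Then $G$ is connected, so an orientation of $F$ would induce the chosen orientation of $t$ or its reverse. Thus $F$ is non-orientable for every choice of expansions. A plumbing of orientable surfaces is orientable, so we obtain:
\begin{equation}\label{Eq:Odd}
\text{for every choice of expansions, $w$ or some $b_{i,l}$ is odd.}
\end{equation}

The expansions in Lemma \ref{Lem:Expansion}(3) have all $b_{i,l}$ even, and $z_1+z_2=1$ because $p_1+p_2$ is odd. By (\ref{Eq:Weight}) and (\ref{Eq:Odd}), $j$ is even.

Now take $z_1=z_2=1$ if $j\le0$, and $z_1=z_2=0$ if $j\ge2$. Then $w$ is even and $|w|\ge2$. By (\ref{Eq:Odd}), some $b_{i,l}$ is odd, and so $|b_{i,l}|\ge3$. Let $F^0$ consist of $G$, $B_0$ and the first $l$ bands of the $i$-th chain. Its last band satisfies (a), and each earlier band satisfies (a) or (b). Proposition \ref{Prop:Plumb} completes the proof.
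\end{proof}

\section{Known results and open problems}

Culler and Shalen \cite{CS} proved that the exterior of every non-trivial knot contains a separating essential surface with non-empty boundary. Their method does not give the integral slope and the two boundary components that the Neuwirth conjecture requires.

Most positive results come from spanning surfaces. Aumann \cite{A} treated the checkerboard surfaces of alternating knots, and Ozawa \cite{O} the surfaces of adequate homogeneous states. The closest work to ours is that of Ozawa and Rubinstein \cite{OR}. They proved the conjecture for Montesinos knots, for generalized arborescently alternating knots, and for all but two of the knots with at most eleven crossings. They also gave criteria in terms of closed incompressible surfaces and degree one maps.

The case of our theorems in which $t$ is a rational tangle is therefore already covered, as far as the Neuwirth conjecture is concerned, by \cite{OR}. So is the essentiality of the pretzel surface at the end of the proof of Proposition \ref{Prop:Zero}. What is new here is that $t$ is arbitrary. The idea that a tangle can force a property on every knot containing it appears, for essential laminations, in the work of Brittenham \cite{B}.

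Ozawa and Rubinstein further conjectured that every prime non-torus knot bounds a non-orientable essential surface. Dunfield \cite{D} found a hyperbolic counterexample, and Kindred \cite{Ki} discusses weaker forms of this statement. By our theorems, no counterexample contains any of the tangles considered above.

The examples in the introduction show that, for the remaining Montesinos tangles, some hypothesis on $t$ is needed in general. The natural one is that the sphere $S$ be essential.

\begin{problem}
Does the Neuwirth conjecture hold for every knot with an essential Conway sphere bounding a Montesinos tangle?
\end{problem}

Together with \cite{OR}, a positive answer would settle the conjecture for arborescent knots. Lemma \ref{Lem:Outer} holds for any tangle, so it can also be applied on both sides of a Conway sphere. This suggests a more general question.

\begin{problem}
Does every knot with an essential Conway sphere bound a non-orientable essential surface?
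\end{problem}

\end{document}
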